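\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Prob}[Th]{Problem}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Homomorphisms and endomorphisms of trees]{Sharp lower bounds for homomorphisms and endomorphisms of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hom(H,G)$ count the homomorphisms from $H$ to $G$, and let $P_n$ be the path on $n$ vertices. We prove that for $m\geq3$ and $n\geq5$,
$$\hom(T_m,P_n)<\hom(T_m,G)$$
for every tree $T_m$ on $m$ vertices and every connected graph $G\neq P_n$ on $n$ vertices. This settles a conjecture of Csikv\'ari and Lin, and shows that the minimizer is unique.

We also strengthen, in two ways, their theorem that the path has the fewest endomorphisms among trees. For every $n\geq7$ we find the tree with the second fewest endomorphisms. Further, if a tree $T_n$ has $\ell$ leaves and $\ell$ exceeds an absolute constant, then
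$$|\End(T_n)|\geq e^{c\sqrt{\ell}}\hom(P_n,T_n),$$
where $c>0$ is absolute and the order $\sqrt\ell$ is best possible. For these trees, this answers another question of Csikv\'ari and Lin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Graphs are simple and, unless stated otherwise, finite. A \emph{homomorphism} from $H$ to $G$ is a map $V(H)\to V(G)$ that sends edges to edges, and $\hom(H,G)$ is the number of such maps. The homomorphisms from $G$ to itself are its \emph{endomorphisms}, and they form the set $\End(G)$. The symbols $P_n$, $S_n$ and $T_n$ stand for the path, the star and an arbitrary tree on $n$ vertices. A \emph{branch vertex} of a tree is a vertex of degree at least $3$, and a \emph{leg} is the path from a leaf to the nearest branch vertex. The tree $Y_{a,b,c}$ consists of three legs, of lengths $a$, $b$ and $c$. We put
$$D_n=Y_{1,1,n-3},\qquad E_n=Y_{1,2,n-4}.$$

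Csikv\'ari \cite{pc} showed that the path has the fewest closed walks of each length among trees of given order. Bollob\'as and Tyomkyn \cite{bt} obtained the same conclusion for all walks:
\begin{equation}\label{BT}
\hom(P_m,P_n)\leq\hom(P_m,T_n).
\end{equation}
Csikv\'ari and Lin \cite{cl,cl2} proved the dual inequality
\begin{equation}\label{dual}
\hom(P_m,P_n)\leq\hom(T_m,P_n),
\end{equation}
and they extended \eqref{BT} to arbitrary source trees, apart from one infinite family of targets. (We number the statements of \cite{cl} as in its arXiv version of July 2013.)

\begin{Th}[{\cite[Theorems 1.6 and 1.8]{cl}}]\label{CL}\leavevmode
\begin{itemize}
\item[(i)] We have $\hom(T_m,P_n)\leq\hom(T_m,T_n)$, except possibly when $n$ is even and $T_n=D_n$.
\item[(ii)] Every tree $T_n$ satisfies $|\End(P_n)|\leq|\End(T_n)|\leq|\End(S_n)|$.
\end{itemize}
\end{Th}

They showed that $D_4=S_4$ is a true exception in (i), and conjectured that there is no other \cite[Conjecture 1.7]{cl}. The later work that we know of fixes the target and varies the source. Levin and Peres \cite{lp} used Markov chains to reprove Sidorenko's theorem \cite{si} that the star is the maximizing source. Behague, Crudele, Noel and Simbaqueba \cite{bcns} studied inequalities between pairs of source trees. Galvin, Marmorino, McMillon, Nir and Redlich \cite{g1} found many targets for which the analogue of \eqref{dual} holds. To our knowledge, the conjecture has remained open. Our first result proves it with strict inequality.

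\begin{Th}\label{main}
Let $m\geq3$ and $n\geq5$. For every tree $T_m$ and every connected graph $G\neq P_n$ on $n$ vertices,
$$\hom(T_m,P_n)<\hom(T_m,G).$$
\end{Th}

Both bounds on the orders are needed: the statement fails for $G=S_4$, and for $m\leq2$ all target trees give the same count.

Next we improve the lower bound in Theorem~\ref{CL}(ii) to the best possible bound for trees other than the path.

\begin{Th}\label{second}
Let $n\geq7$ and $T_n\notin\{P_n,D_n\}$. Then
$$|\End(P_n)|<|\End(D_n)|<|\End(T_n)|.$$
\end{Th}

Lemma~\ref{endD} gives a formula for $|\End(D_n)|$. The theorem does not extend to $n=6$, as $|\End(E_6)|=156<166=|\End(D_6)|$.

Csikv\'ari and Lin also asked whether $\hom(P_n,T_n)\leq|\End(T_n)|$ for every tree \cite[Problem 7.1]{cl}. By \eqref{BT}, this too would strengthen Theorem~\ref{CL}(ii). The difficulty is that the path need not be the minimizing source, even when the target is a tree. Examples go back to Leontovich \cite{al}, and Galvin, McMillon, Nir and Redlich \cite{g2} found a target tree for which the path fails to be minimal for every large odd order. We give a positive answer once the number of leaves exceeds a constant, and we find the order of the gap.

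\begin{Th}\label{leaves}
There are absolute constants $c>0$ and $\ell_0$ such that every tree $T_n$ with $\ell\geq\ell_0$ leaves satisfies
$$|\End(T_n)|\geq e^{c\sqrt\ell}\hom(P_n,T_n).$$
On the other hand, there are trees with arbitrarily large $\ell$ for which
$$|\End(T_n)|\leq e^{13\sqrt\ell}\hom(P_n,T_n).$$
\end{Th}

We do not settle the question for trees with fewer than $\ell_0$ leaves. Up to isomorphism, their number is bounded by a polynomial in $n$.

Section~\ref{tools} recalls the tools that we take from \cite{cl}. Section~\ref{secD} treats the exceptional target $D_n$, and Section~\ref{secall} completes the proof of Theorem~\ref{main}. Theorem~\ref{second} is proved in Section~\ref{secend}. Theorem~\ref{leaves} is proved in Section~\ref{secwalk}, which depends only on Section~\ref{tools}.

\section{Hom-vectors and Markov chains}\label{tools}

\subsection{Hom-vectors}
The \emph{hom-vector} of a rooted tree $T$ into $G$ is the row vector whose $i$-th entry counts the homomorphisms that send the root to $i\in V(G)$. Its entries add up to $\hom(T,G)$. The one-vertex tree has the all-ones vector $\mathbf 1$. All other hom-vectors come from the two recursions of the tree-walk algorithm \cite[Section 2]{cl}.

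\medskip
\noindent\textbf{Recursion 1.} Gluing two trees at their roots replaces their hom-vectors $\mathbf h$ and $\tilde{\mathbf h}$ by the entrywise product $\mathbf h\ast\tilde{\mathbf h}$.

\medskip
\noindent\textbf{Recursion 2.} Joining a new root to the old root replaces $\mathbf h$ by $\mathbf h'=\mathbf hA$, where $A$ is the adjacency matrix of the target.

\medskip
A prime always marks a quantity after Recursion 2. Parts (a) and (c) of the next lemma are the log-concavity and unimodality properties from \cite[Section 6]{cl}.

\begin{Lemma}\label{path}
Let $n\geq5$, and let $(a_1,\dots,a_n)$ be the hom-vector of a rooted tree $T$ into $P_n$. Put $r_1=0$, $r_n=\infty$, and $r_i=a_{i-1}/a_{i+1}$ for $1<i<n$. Then:
\begin{itemize}
\item[(a)] $r_1\leq r_2\leq\dots\leq r_n$;
\item[(b)] $r_3\leq1$, and $r_2\leq1/2$ if $T$ has an edge;
\item[(c)] $a_1\leq a_2\leq\dots\leq a_{n/2}$ if $n$ is even.
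\end{itemize}
\end{Lemma}

\begin{proof}
Note the symmetry $a_i=a_{n+1-i}$. Properties (a) and (c) hold for $\mathbf 1$ and are preserved by Recursion 1. Recursion 2 preserves (a) because $r_i'=(1+r_{i-1})/(1+1/r_{i+1})$. It preserves (c) because $a_{n/2}=a_{n/2+1}$.

By (a) and symmetry, $r_3\leq r_{n-2}=1/r_3$, so $r_3\leq1$. Hence $r_2'=r_3/(1+r_3)\leq1/2$, and this bound is preserved by products.
\end{proof}

\subsection{Markov chains}
Let $d_i$ be the degree of $i\in V(G)$. Let $P=(p_{ij})$ be a Markov chain that moves along the edges of $G$, with stationary distribution $Q=(q_i)$. Using natural logarithms, set
\begin{gather*}
H(Q)=-\sum_iq_i\log q_i,\qquad H(D|Q)=\sum_iq_i\log d_i,\\
H(P|Q)=-\sum_{i,j}q_ip_{ij}\log p_{ij}.
\end{gather*}

\begin{Th}[{\cite[Theorem 3.1 and its proof]{cl}}]\label{markov}
Let $T_m$ have $\ell$ leaves, where $m\geq3$, and let $(h_i)$ be its hom-vector into $G$ at a root which is not a leaf. Then
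$$\log\hom(T_m,G)-H(Q)\geq\sum_iq_i\log h_i\geq\ell H(D|Q)+(m-1-\ell)H(P|Q).$$
\end{Th}

\section{Homomorphisms into the exceptional tree}\label{secD}

In this section $n\geq6$ is even. We prove the case left open in \cite{cl}.

\begin{Th}\label{thD}
For every tree $T_m$ with $m\geq3$ we have $\hom(T_m,P_n)<\hom(T_m,D_n)$.
\end{Th}

Label $P_n$ consecutively by $1,\dots,n$, and regard $D_n$ as the path $2,3,\dots,n$ with a second leaf attached to $3$. For a rooted tree, let $(a_1,\dots,a_n)$ be its hom-vector into $P_n$, and let $(b_2,b_2,b_3,\dots,b_n)$ be its hom-vector into $D_n$. Define
$$g_i=\frac{b_i}{a_i}\quad(2\leq i\leq n),\qquad f_i=g_ig_{i+1}\quad(2\leq i\leq n-1).$$
A single ratio $g_i$ can be arbitrarily small. We therefore work with the products $f_i$ along edges, in which a loss on one color class is offset by a gain on the other.

\subsection{Products along edges}
We need three elementary inequalities.

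\begin{Lemma}\label{elem}
Let $t\geq1$, $0<y\leq1$ and $0\leq x\leq\min(y,1/2)$. Put $u=t+2y/t$ and $v=y+1/t$. Then:
\begin{itemize}
\item[(a)] $uv\geq(1+y)^2+y(3+y)/8$;
\item[(b)] $u^2v\geq(1+x)(1+y)^3$;
\item[(c)] $2u+\frac3{32}(3+y)>2+3y+x(1+y)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We have
$$\frac{uv-(1+y)^2}{y}-\frac{3+y}8=t+\frac2{t^2}-\frac{19}8+y\left(\frac2t-\frac98\right).$$
The right side is affine in $y$. At $y=0$ it is positive, since $t+2/t^2\geq3\cdot2^{-1/3}>19/8$ by the AM-GM inequality. At $y=1$ it equals $(t-2)^2(2t+1)/(2t^2)\geq0$.

(b) Expanding gives
\begin{equation}\label{expand}
u^2v=t+y(t^2+4/t)+4y^2(1+t^{-3})+4y^3t^{-2}.
\end{equation}
By AM-GM, $t^2+4/t\geq3\cdot4^{1/3}>19/4$ and $t+t^{-3}\geq4\cdot3^{-3/4}>7/4$. If $y\leq1/2$, then $t\geq1+4y^2(t-1)$, and so
$$u^2v\geq1+\tfrac{19}4y+7y^2\geq(1+y)^4.$$
The last step holds because $\frac34y+y^2\geq\frac52y^2\geq4y^3+y^4$. This proves (b) for $y\leq1/2$.

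For $1/2\leq y\leq1$ it suffices to show that $u^2v/(1+y)^3\geq3/2$. Both $u/(1+y)$ and $v/(1+y)$ are positive affine functions of $y/(1+y)$. Thus the logarithm of $u^2v/(1+y)^3$ is concave in this variable, and only the endpoints need checking. The case $y=1/2$ is done. Let $y=1$. If $t\leq2$, then $u^2\geq8$ and $v\geq3/2$. If $t\geq2$, then the first three terms of \eqref{expand} are at least $2$, $6$ and $4$. In both cases $u^2v\geq12$, as required.

(c) If $y\leq1/2$, then $u\geq1+2y$ and $x(1+y)\leq y+1/4$, so the claim follows from $9/32>1/4$. If $y\geq1/2$, then the left side minus the right side is at least
$$4\sqrt{2y}+\tfrac3{32}(3+y)-\tfrac52-\tfrac72y.$$
This function is concave. Its values at $y=1/2$ and $y=1$ are $5/64$ and $4\sqrt2-45/8$, and both are positive.
\end{proof}

\begin{Pro}\label{inv}
Every rooted tree satisfies
\begin{equation}\label{invariant}
f_2f_3\geq1\qquad\text{and}\qquad f_i\geq1\quad(3\leq i\leq n-1).
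\end{equation}
\end{Pro}

\begin{proof}
For the one-vertex tree all $f_i$ equal $1$. For a single edge, $f_2=3/4$, $f_3=3/2$, and the other $f_i$ equal $1$. Each $f_i$ is multiplicative under Recursion 1. So it remains to apply Recursion 2 to a tree that has an edge and satisfies \eqref{invariant}.

For $4\leq j\leq n-1$ put $p_j=a_{j-1}/(a_{j-1}+a_{j+1})$, and put $p_n=1$. Lemma~\ref{path}(a) gives $p_j\leq p_{j+1}$. Omitting terms of weight zero, we have
$$g_j'=p_jg_{j-1}+(1-p_j)g_{j+1}\geq g_{j-1}^{\,p_j}\,g_{j+1}^{\,1-p_j}\qquad(4\leq j\leq n).$$
Multiplying the inequalities for $j=i$ and $j=i+1$, we get
$$f_i'\geq f_{i-1}^{\,p_i}\,f_i^{\,p_{i+1}-p_i}\,f_{i+1}^{\,1-p_{i+1}}\geq1\qquad(4\leq i\leq n-1).$$

For the two remaining edges, put
\begin{equation}\label{param}
x=a_1/a_3,\qquad y=a_2/a_4,\qquad z=a_3/a_5,\qquad t=f_3.
\end{equation}
By Lemma~\ref{path} and \eqref{invariant}, we have $z\geq y$, and $x,y,t$ satisfy the hypotheses of Lemma~\ref{elem}. Define $u$ and $v$ as in that lemma. Recursion 2 gives
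$$g_2'=\frac{g_3}{1+x},\qquad g_3'=\frac{2yg_2+g_4}{1+y},\qquad g_4'=\frac{zg_3+g_5}{1+z}.$$
Since $f_2\geq1/t$, $f_4\geq1$ and $1/t\leq1$, it follows that
\begin{gather*}
g_3g_3'=\frac{2yf_2+f_3}{1+y}\geq\frac u{1+y},\\
\frac{g_4'}{g_3}=\frac{z+f_4/t}{1+z}\geq\frac{z+1/t}{1+z}\geq\frac v{1+y}.
\end{gather*}
Therefore
\begin{equation}\label{step}
f_2'\geq\frac{u}{(1+x)(1+y)},\qquad f_3'\geq\frac{uv}{(1+y)^2}.
\end{equation}
Now Lemma~\ref{elem}(a) gives $f_3'\geq1$, and Lemma~\ref{elem}(b) gives $f_2'f_3'\geq1$.
\end{proof}

\subsection{From products to sums}

\begin{proof}[Proof of Theorem~\ref{thD}]
Root $T_m$ at a leaf. Then it arises by Recursion 2 from a tree with at least one edge. Unprimed quantities, including those in \eqref{param}, refer to this smaller tree, and primed ones refer to $T_m$.

We distribute the entries $a_i'$ among the edges of the path. Let $\pi_0=0$ and $\pi_i=a_i'-\pi_{i-1}$. As $n$ is even and $a_i'=a'_{n+1-i}$, we have $\pi_n=0$ and $\pi_{n-i}=\pi_i$. Lemma~\ref{path}(c) gives $\pi_i\geq0$ for $i\leq n/2$, and hence for all $i$. Since $a_i'=\pi_{i-1}+\pi_i$,
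\begin{align*}
\hom(T_m,P_n)&=2(a_1'+a_3')+2\sum_{i=4}^{n-1}\pi_i,\\
\hom(T_m,D_n)&=b_3'+(2b_2'+\pi_3g_4')+\sum_{i=4}^{n-1}\pi_i(g_i'+g_{i+1}').
\end{align*}
In the last sum, $g_i'+g_{i+1}'\geq2\sqrt{f_i'}\geq2$ by Proposition~\ref{inv}. By AM-GM, it is now enough to show that
$$\Theta=b_3'(2b_2'+\pi_3g_4')-(a_1'+a_3')^2$$
is positive. Using $\pi_3=a_1'-a_2'+a_3'$, we write
$$\Theta=a_2'a_3'(2f_2'-1)+a_3'\pi_3(f_3'-1)-a_1'(a_1'+a_3').$$

Put $\rho=a_2/a_3$ and $k=(3+y)/8$. Then $\rho\leq1$ by Lemma~\ref{path}(c), and
\begin{gather*}
a_2'=a_3(1+x),\qquad a_3'=a_4(1+y),\\
a_1'(a_1'+a_3')=a_3a_4\rho(1+2y),\qquad y\pi_3=a_3\bigl(\rho(1+2y)-y(1+x)\bigr).
\end{gather*}
By \eqref{step} and Lemma~\ref{elem}(a), $f_3'-1\geq yk/(1+y)^2$. Together with $\pi_3\geq0$ and the bound on $f_2'$ in \eqref{step}, this gives
$$\frac{\Theta}{a_3a_4}\geq2u-(1+x)(1+y)+k\,\frac{\rho(1+2y)-y(1+x)}{1+y}-\rho(1+2y).$$
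The right side decreases in $\rho$, because $k<1$. Its value at $\rho=1$ is
$$2u+k\left(1-\frac{xy}{1+y}\right)-2-3y-x(1+y).$$
Since $xy/(1+y)\leq1/4$, this is positive by Lemma~\ref{elem}(c).
\end{proof}

\section{Homomorphisms into arbitrary trees}\label{secall}

Theorems~\ref{CL}(i) and \ref{thD} already imply the conjecture. For strict inequality, and for Theorem~\ref{second}, we need sharper estimates for the other targets.

\subsection{Three leaves and an even leg}

\begin{Lemma}\label{even}
If $T_n$ has exactly three leaves and a leg of even length, then $\hom(T_m,P_n)<\hom(T_m,T_n)$ for every tree $T_m$ with $m\geq3$.
\end{Lemma}

\begin{proof}
The tree $T_n$ arises from $P_n$ by replacing the edge $\{t,t+1\}$ with $\{s,t+1\}$, where $1<s<t<n$ and $t-s$ is even. This is a KC-transformation along a path of even length. Let $(a_i)$ and $(b_i)$ be the hom-vectors of any rooted tree into $P_n$ and $T_n$. The inequalities (4.1)--(4.3) of \cite{cl} state that $b_i\geq a_i$ for $i\notin[s,t]$, and that
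$$b_i\geq\max(a_i,a_{s+t-i}),\qquad b_i+b_{s+t-i}\geq a_i+a_{s+t-i}$$
for $s\leq i\leq(s+t)/2$.

Consequently $b_s'=b_{s-1}+b_{s+1}+b_{t+1}>a_s'$. By Recursion 1, every rooted tree with an edge has $b_s>a_s$. One more use of Recursion 2 then gives $b_{s-1}'>a_{s-1}'$. Root $T_m$ at a leaf and add up the entries to finish the proof.
\end{proof}

\subsection{Weighted edges}
Give the edges of $T_n$ positive weights $c_e$, and put $s_i=\sum_{e\ni i}c_e$. Define
\begin{gather*}
C=\sum_ec_e,\qquad Z=-\sum_ec_e\log c_e,\\
X=2Z+\sum_is_i\log\frac{s_i}2,\qquad U=\sum_is_i\log\frac{d_i}2.
\end{gather*}

\begin{Lemma}\label{weights}
Suppose that $X\geq0$. Let $T_m\neq S_m$ have $\ell$ leaves, and put $R=Z+\ell U/2$. Then
$$2^{1-m}\hom(T_m,T_n)\geq C\exp(R/C)\geq C+R.$$
\end{Lemma}

\begin{proof}
The chain $p_{ij}=c_{ij}/s_i$ has stationary distribution $q_i=s_i/(2C)$, and
\begin{gather*}
H(P|Q)=\log2+\frac X{2C},\qquad H(D|Q)=\log2+\frac U{2C},\\
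H(Q)+H(P|Q)=\log(2C)+\frac ZC.
\end{gather*}
Apply Theorem~\ref{markov}, noting that $m-2-\ell\geq0$.
\end{proof}

The unit weights below, and the weights on trees with three leaves, give chains already used in \cite{cl}. We recompute the constants, since we need their dependence on $\ell$.

\begin{Pro}\label{bounds}
Let $T_m\neq S_m$ have $\ell$ leaves.
\begin{itemize}
\item[(a)] If $T_n$ is neither a path nor of the form $Y_{1,b,c}$, then $\hom(T_m,T_n)\geq(n-1.4)2^{m-1}$. If moreover $T_m=T_n$, then $1.4$ can be replaced by $1.2$.
\item[(b)] If $T_n=Y_{1,b,c}$ with $b,c\geq3$, then
$$\hom(T_m,T_n)\geq(n-4)\exp\left(\frac{1.94}{n-4}\right)2^{m-1}.$$
If moreover $\ell\geq3$, then $1.94$ can be replaced by $2.14$.
\end{itemize}
\end{Pro}

\begin{proof}
(a) Suppose first that $T_n$ has a vertex of degree at least $4$, or at least three branch vertices. Take all $c_e=1$, so that $C=n-1$ and $Z=0$. Since $\sum_i(d_i-2)=-2$,
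$$X=U=-\log4+\sum_{d_i\geq3}\log\frac{d_i^{d_i}}{4^{d_i-1}}.$$
This is nonnegative, as $d^d/4^{d-1}\geq4$ for $d\geq4$ and $(27/16)^3>4$. Hence $C+R\geq n-1$.

Otherwise $T_n$ has one or two branch vertices, each of degree $3$. Call a leg \emph{short} if its length is $1$, and \emph{long} otherwise. Give weight $1/2$ to each short leg, $1/3$ to the pendant edge of each long leg, and $1$ to all other edges. Then $X$, $U$ and $C+Z-(n-1)$ are sums of contributions, one from each branch vertex together with its legs. Exact values or lower bounds for these contributions are as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|c|c|c}
\text{short}&\text{long}&X&U&C+Z-(n-1)\\ \hline
2&0&0&0.117&-0.307\\
1&1&\frac52\log\frac54-\log\frac32&0.436&-0.454\\
0&2&\log\frac32&0.754&-0.601\\
0&3&0&0.523&-0.902
\end{array}$$
Indeed, with $j$ short and $k$ long legs, the three contributions are
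\begin{gather*}
\left(3-\tfrac j2\right)\log\tfrac{6-j}4-k\log\tfrac32,\qquad
\left(3-\tfrac j2\right)\log\tfrac32-\left(\tfrac j2+\tfrac k3\right)\log2,\\
\tfrac j2(\log2-1)+\tfrac k3(\log3-2).
\end{gather*}
In particular $X\geq0$. With two branch vertices only the first three rows occur. Then $C+R\geq n-1.38$ for $\ell\geq2$, and $C+R\geq n-1.15$ for $\ell=4$. With one branch vertex we are in the last row. Then $C+R\geq n-1.38$ for $\ell\geq2$, and $C+R\geq n-1.12$ for $\ell=3$.

(b) Give the short leg weight $2/3$. On each long leg, give the pendant edge weight $1/6$ and the next edge weight $1/2$. All other edges get weight $1$. Then $C=n-4$, $X=0$, and
$$Z=\log3+\tfrac23\log2>1.56,\qquad U=\tfrac83\log\tfrac32-\log2>0.388.$$
Both claims follow from Lemma~\ref{weights}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Adding an edge to the target strictly increases the count, since $T_m$ can be mapped onto that edge. So we may assume that $G=T_n$ is a tree other than $P_n$.

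Suppose that $T_m=S_m$. By convexity, $d^{m-1}\geq1+(d-1)(2^{m-1}-1)$ for integers $d\geq1$, with equality exactly for $d=1,2$. Summing over the degrees of $T_n$ and of $P_n$ proves the claim.

Now let $T_m\neq S_m$. Theorem~\ref{thD} and Lemma~\ref{even} cover the targets $D_n$ and $E_n$. For the others, note that attaching a leaf to the source at most doubles the number of homomorphisms into $P_n$. Also $\hom(P_4,P_n)=8n-16$ and $\hom(P_5,P_n)=16n-38$. Hence
\begin{align*}
\hom(T_m,P_n)&\leq(n-2)2^{m-1},\\
\hom(P_m,P_n)&\leq(n-19/8)2^{m-1}\qquad(m\geq5).
\end{align*}
The bounds of Proposition~\ref{bounds}, divided by $2^{m-1}$, are at least $n-1.4$ in part (a), $n-1.86$ in part (b) with $\ell\geq3$, and $n-2.06$ in part (b) with $\ell=2$. This leaves only $T_m=P_4$ and $T_n=Y_{1,b,c}$ with $b,c\geq3$. In that case $\hom(P_4,T_n)=8n-10>8n-16$.
\end{proof}

\section{Trees with few endomorphisms}\label{secend}

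Let $w_j=\mathbf 1A^j$, so that $w_j(i)$ counts the walks of length $j$ starting at $i$. Rooting $Y_{a,b,c}$ at its branch vertex gives
$$|\End(Y_{a,b,c})|=\langle w_a\ast w_b,w_c\rangle.$$
Put
$$\beta_j=2^{-j}\binom j{\lfloor j/2\rfloor},\qquad M_L=\frac12\sum_{j=0}^{L-1}\beta_j.$$
By the reflection principle, $2^j\beta_j$ counts the walks of length $j$ from the end of a one-way infinite path. Note that $\beta_j/2\leq\beta_{j+1}\leq\beta_j$ and $\beta_{2j-1}=\beta_{2j}$. We write $\delta_i$ for the indicator vector of the vertex $i$.

\begin{Lemma}\label{endD}
Let $n\geq5$ and $L=n-3$. Then $|\End(D_n)|=(n-\kappa_n)2^{n-1}$, where
$$\kappa_n=\begin{cases}M_L+\beta_L&\text{if $L$ is even},\\ M_L-\beta_L/2&\text{if $L$ is odd}.\end{cases}$$
\end{Lemma}

\begin{proof}
Let $o$ be the branch vertex, $l$ a leaf adjacent to it, and $z$ the leaf at distance $L$ from $o$. Then $w_j(z)=2^j\beta_j$ for $j\leq L$. Let $\phi$ equal $1/2$ on the two leaves adjacent to $o$, and $1$ elsewhere. Since $\phi A=2\phi-\delta_z$ and $\langle\phi,\mathbf 1\rangle=n-1$, we get $\langle\phi,w_L\rangle=2^L(n-1-M_L)$. Moreover,
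\begin{equation}\label{Dsum}
|\End(D_n)|=4\langle\phi,w_L\rangle+5w_L(o)-2w_L(l)-3w_L(z).
\end{equation}

To find $w_j(o)$ for $j\leq L$, we may extend the long leg to infinity. Place the value $2w_j(l)$ at $0\in\mathbb Z$, the value $w_j(o)$ at $\pm1$, and the values along the long leg at $\pm2,\pm3,\dots$. The resulting functions obey the walk recursion on $\mathbb Z$, starting from $\mathbf 1+\delta_0$. So $w_j(o)=2^j$ for even $j$, and $w_j(o)=2^j(1+\beta_j)$ for odd $j$. Substitute these values and $w_L(l)=w_{L-1}(o)$ into \eqref{Dsum}.
\end{proof}

The properties of $\beta_j$ noted above give $\kappa_{n+2}>\kappa_n$. Rounded down, the first values are
\begin{equation}\label{kappa}
\begin{array}{c|cccccccc}
n&7&8&9&10&11&12&13&14\\ \hline
\kappa_n&1.56&1.21&1.84&1.55&2.09&1.83&2.33&2.09
\end{array}
\end{equation}

\begin{Lemma}\label{endE}
For $n\geq7$ we have $|\End(E_n)|>|\End(D_n)|$.
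\end{Lemma}

\begin{proof}
Put $K=n-4$. List the vertices of $E_n$ as $(o;l;m_1,m_2;z_1,\dots,z_K)$, where $o$ is the branch vertex and each leg is read outwards. Then
$$w_1\ast w_2=(15;3;8,2;10,8,\dots,8,6,2).$$
For $n=7$ we have $w_3=(12;5;7,4;8,7,3)$, and the claim reads $387>348$. For $n=8$ we have $w_4=(21;12;16,7;20,15,11,6)$, and it reads $891>868$. Let $K\geq5$.

First we show that
\begin{equation}\label{center}
w_j(o)\geq\tfrac54\,2^j\qquad(2\leq j\leq K).
\end{equation}
For this we may again make the long leg infinite. On the infinite tree, the vector $\psi=(5;\frac52;3,1;\frac92,4,4,\dots)$ satisfies $w_2\geq\psi$ and $\psi A\geq2\psi$ entrywise. Thus $w_j\geq2^{j-2}\psi$, which gives \eqref{center}.

Returning to $E_n$, let $\phi=(1;\frac12;\frac23,\frac13;1,\dots,1)$. Then $\phi A=2\phi+\frac16\delta_o-\delta_{z_K}$. Using \eqref{center}, $w_0(o)+w_1(o)/2=5/2$, and $w_j(z_K)=2^j\beta_j$ for $j\leq K$, we obtain
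$$\langle\phi,w_K\rangle\geq2^K\left(n-\frac32+\frac{5K}{48}-M_K\right).$$
Next,
$$w_1\ast w_2-8\phi=(7;-1;\tfrac83,-\tfrac23;2,0,\dots,0,-2,-6).$$
Inclusion of neighborhoods gives $w_K(m_2)\leq w_K(o)$ and $w_K(l)\leq\min(w_K(m_1),w_K(z_1))$. Also $w_K(l)=w_{K-1}(o)$, and $w_K(z_{K-1})=w_{K+1}(z_K)=2^{K+1}\beta_{K+1}+1$. Hence, by \eqref{center},
\begin{align*}
\langle w_1\ast w_2-8\phi,w_K\rangle
&\geq2^K\left(\tfrac{19}3\cdot\tfrac54+\tfrac{11}3\cdot\tfrac58-4\beta_{K+1}-6\beta_K\right)-2\\
&\geq2^K(10-4\beta_{K+1}-6\beta_K).
\end{align*}
Combining the two estimates,
$$2^{1-n}|\End(E_n)|\geq n-M_{K+1}+\frac{5K}{48}-\frac14-\frac{\beta_K}4-\frac{\beta_{K+1}}2.$$
For $K=5$ the right side exceeds $n-M_6>n-\kappa_9$. For $K\geq6$ we have
$$\frac{5K}{48}-\frac14\geq\frac38>\frac{45}{128}\geq\frac{\beta_K}4+\beta_{K+1},$$
so the right side exceeds $n-M_{K+1}+\beta_{K+1}/2\geq n-\kappa_n$.
\end{proof}

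\begin{proof}[Proof of Theorem~\ref{second}]
By \eqref{dual} and Theorem~\ref{main},
$$|\End(P_n)|\leq\hom(D_n,P_n)<|\End(D_n)|.$$
It remains to prove that $N=2^{1-n}|\End(T_n)|$ exceeds $n-\kappa_n$. For $E_n$ this is Lemma~\ref{endE}, and for $S_n$ it follows from $|\End(S_n)|\geq(n-1)^{n-1}$. For the trees covered by Proposition~\ref{bounds}(a), it holds because $\kappa_n>1.2$.

Finally, let $T_n=Y_{1,b,c}$ with $b,c\geq3$, so that $n\geq8$. We use Proposition~\ref{bounds}(b). For $n=8$ it gives $N\geq4e^{0.535}>6.82>8-\kappa_8$. In general it gives $N\geq n-1.86+2.28/(n-4)$. This is at least $n-1.48$ for $n=9,10$, at least $n-1.58$ for $n=11,12$, and more than $n-2$ for $n\geq13$. Comparison with \eqref{kappa} finishes the proof.
\end{proof}

\section{Endomorphisms and walks}\label{secwalk}

Let $T=T_n$ have $\ell$ leaves, and let $\lambda$ be the largest eigenvalue of its adjacency matrix. All constants in this section are absolute.

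\subsection{An upper bound for walks}

\begin{Lemma}\label{walks}
There are constants $\lambda_0>2$ and $C_0$ such that, if $\ell$ is large enough, then $\lambda\geq\lambda_0$ and
$$\hom(P_n,T)\leq C_0\ell^2\lambda^{n-1}.$$
\end{Lemma}

\begin{proof}
If some degree is at least $5$, then $\lambda\geq\sqrt5$. Otherwise, for large $\ell$, some path of $T$ contains nine branch vertices, so $T$ contains $Y_{1,4,4}$. This tree properly contains $Y_{1,3,3}$, whose largest eigenvalue is $2$. The first claim follows.

Write $\mathbf 1=\sum_k\alpha_k\mathbf v_k$ in an orthonormal eigenbasis with eigenvalues $\lambda_k$. Then $\hom(P_n,T)=\sum_k\alpha_k^2\lambda_k^{n-1}$ and $\sum_k\alpha_k^2=n$. Since $\sum_{d_i\geq3}(d_i-2)=\ell-2$, we also have
$$\sum_k\alpha_k^2(\lambda_k-2)^2=\sum_i(d_i-2)^2\leq\ell+(\ell-2)^2\leq\ell^2.$$
Put $\eta=(\lambda_0-2)/2$. The eigenvalues with $|\lambda_k-2|\geq\eta$ contribute at most $\eta^{-2}\ell^2\lambda^{n-1}$. The others contribute at most $n(2+\eta)^{n-1}$, which is $O(\lambda^{n-1})$ because $\lambda\geq2+2\eta$.
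\end{proof}

\subsection{A lower bound for endomorphisms}
Assume that $T$ is not a star. Let $(y_i)$ be the positive unit eigenvector for $\lambda$. As in \cite[Theorem 3.3]{cl}, we use the chain $p_{ij}=y_j/(\lambda y_i)$, for which $q_i=y_i^2$ and $H(P|Q)=\log\lambda$. Let $\tau$ be the largest number of leaves adjacent to one vertex, and put
$$\gamma=H(D|Q)-\log\lambda,\qquad\theta=\sum_{d_i=1}q_i.$$

The next lemma adds to Theorem~\ref{markov} a term that is large when $\tau$ is large. The lemma after it bounds $\gamma$ from below when $\tau$ is small.

\begin{Lemma}\label{gain}
We have $\log|\End(T)|\geq(n-1)\log\lambda+\ell\gamma+\theta\tau\log2$.
\end{Lemma}

\begin{proof}
Root the source at a vertex adjacent to $\tau$ leaves. Its hom-vector has entries $h_i=d_i^\tau\tilde h_i$, where $(\tilde h_i)$ is the hom-vector of the tree without these leaves.

For each leaf $i$ of the target, choose a non-leaf vertex $i^*$ at distance $2$ from $i$. For all other vertices put $i^*=i$. The neighborhood of $i^*$ contains that of $i$, so $\tilde h_{i^*}\geq\tilde h_i$. Thus $h_{i^*}\geq2^\tau h_i$ for every leaf $i$, and
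$$\log|\End(T)|\geq\sum_iq_i\log h_{i^*}\geq\sum_iq_i\log h_i+\theta\tau\log2.$$
Now apply Theorem~\ref{markov}.
\end{proof}

\begin{Lemma}\label{gamma}\leavevmode
\begin{itemize}
\item[(a)] We have $\gamma\geq\theta/(162\tau)$.
\item[(b)] There is a constant $c_1>0$ such that $3\theta+9\sqrt\gamma\geq c_1$ whenever $\lambda\geq\lambda_0$.
\end{itemize}
\end{Lemma}

\begin{proof}
On the ordered pairs $(i,j)$ of adjacent vertices, consider the probability distributions $\mu_{ij}=y_iy_j/\lambda$ and $\nu_{ij}=q_i/d_i$. Put $\epsilon_{ij}=|\sqrt{\mu_{ij}}-\sqrt{\nu_{ij}}|$. The inequality $\log s\geq2(1-s^{-1/2})$ gives the standard bound of relative entropy by Hellinger distance:
\begin{equation}\label{hell}
\gamma=\sum_{(i,j)}\mu_{ij}\log\frac{\mu_{ij}}{\nu_{ij}}\geq\sum_{(i,j)}\epsilon_{ij}^2.
\end{equation}

(a) For each vertex $v$ adjacent to a leaf, choose a leaf neighbor $i$ and a non-leaf neighbor $u$. We claim that one of $\epsilon_{vi},\epsilon_{vu},\epsilon_{uv}$ is at least $y_i/9$.

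Suppose not, and put $\xi=\sqrt{\mu_{uv}}$. We have $y_i=y_v/\lambda\leq y_u$, so $\mu_{vi}=y_i^2$, $\xi^2=y_uy_i$ and $\xi\geq y_i$. As $\nu_{vi}=\nu_{vu}$, the bounds on $\epsilon_{vi}$ and $\epsilon_{vu}$ give $\xi<11y_i/9$. The bound on $\epsilon_{uv}$ gives
$$\frac{\xi^2}{\sqrt2\,y_i}=\frac{y_u}{\sqrt2}\geq\sqrt{\nu_{uv}}>\xi-\frac{y_i}9\geq\frac{8\xi}9.$$
So $\xi>8\sqrt2\,y_i/9>11y_i/9$, a contradiction. This proves the claim.

Each ordered pair is used by at most two vertices $v$. Leaves with a common neighbor have the same $q_i$, so the chosen leaves have total $Q$-mass at least $\theta/\tau$. Part (a) now follows from \eqref{hell}.

(b) Root $T$ anywhere. The pairs consisting of a vertex followed by its parent have total $\mu$-mass $1/2$. By the triangle inequality in the Euclidean norm and \eqref{hell},
$$\sqrt{1/2}\leq\Bigl(\sum_iq_i/d_i\Bigr)^{1/2}+\sqrt\gamma.$$
Let $\sigma$ be the $Q$-mass of the branch vertices. Then
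$$\frac12-\sqrt{2\gamma}\leq\sum_i\frac{q_i}{d_i}\leq\frac12+\frac\theta2-\frac\sigma6,$$
and so $\sigma\leq3\theta+9\sqrt\gamma$. On the other hand, all degrees are at most $\lambda^2$, so
$$\log\lambda\leq H(D|Q)\leq\log2+\sigma\log(\lambda^2/2).$$
Hence $\sigma\geq\log(\lambda/2)/\log(\lambda^2/2)$. This bound increases with $\lambda>2$, and we take $c_1$ to be its value at $\lambda_0$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{leaves}]
For a star, $|\End(T)|\geq\ell^\ell$ and $\hom(P_n,T)\leq n\lambda^{n-1}=(\ell+1)\ell^{\ell/2}$, which suffices. So let $T$ be another tree, with $\ell$ large.

If $\sqrt\gamma\geq c_1/18$, then $\ell\gamma\geq(c_1/18)^2\ell$. Otherwise $\theta\geq c_1/6$ by Lemma~\ref{gamma}(b). In that case Lemma~\ref{gamma}(a) and AM-GM give
$$\ell\gamma+\theta\tau\log2\geq\theta\left(\frac\ell{162\tau}+\tau\log2\right)\geq\frac{c_1}{48}\sqrt\ell.$$
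In both cases Lemma~\ref{gain} gives $|\End(T)|\geq e^{c_2\sqrt\ell}\lambda^{n-1}$ for a constant $c_2>0$. By Lemma~\ref{walks}, the theorem holds with $c=c_2/2$ once $\ell$ is large enough.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of the second part of Theorem~\ref{leaves}]
Let $\Delta\geq19$ and $s=\Delta^2$. Start with a path $v_1v_2\dots v_{2s}$. Attach $\Delta-1$ leaves to $v_1$, no leaf to $v_3,v_5,\dots,v_{2\Delta-3}$, and one leaf to every other $v_i$. The resulting tree $T$ has $\ell=2s$ leaves and $n=4s$ vertices, with $2s$ vertices in each color class. The walks that alternate between $v_1$ and its neighbors give $\hom(P_n,T)\geq\Delta^{2s}$.

An endomorphism sends one color class into the class of $v_1$. Fix this source class, root the source at one of its vertices, and choose the image of the root. The class and the image can be chosen in at most $2n$ ways. Then treat the $2s$ vertices of the other class in order of distance from the root.

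Let such a vertex have degree $k$, and let its parent be mapped to $i$, which lies in the class of $v_1$. The number of ways to map the vertex and its children is
$$\sum_{j\sim i}d_j^{k-1}\leq\max(\Delta-1+3^{k-1},3^k).$$
This is at most $\Delta+8$ for $k\leq3$. It is at most $3^\Delta$ for $v_1$, the only vertex of larger degree. Therefore
$$\frac{|\End(T)|}{\hom(P_n,T)}\leq8\Delta^2\,3^\Delta\left(1+\frac8\Delta\right)^{2\Delta^2}\leq e^{18\Delta}\leq e^{13\sqrt\ell}.$$
\end{proof}

\section{Open problems}

Theorem~\ref{leaves} leaves the following part of \cite[Problem 7.1]{cl} open. We have made no attempt to optimize $\ell_0$.

\begin{Prob}
Does $\hom(P_n,T_n)\leq|\End(T_n)|$ also hold for the trees with fewer than $\ell_0$ leaves?
\end{Prob}

Theorems~\ref{main} and \ref{second} suggest a question about the second smallest target.

\begin{Prob}
For large $n$, does $\hom(T_m,D_n)\leq\hom(T_m,T_n)$ hold for all trees $T_m$ and all $T_n\neq P_n$?
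\end{Prob}

\begin{thebibliography}{99}

\bibitem{bcns} N. Behague, G. Crudele, J. A. Noel and L. M. Simbaqueba, \emph{Sidorenko-type inequalities for pairs of trees}, arXiv:2305.16542.

\bibitem{bt} B. Bollob\'as and M. Tyomkyn, \emph{Walks and paths in trees}, J. Graph Theory \textbf{70} (2012), 54--66.

\bibitem{pc} P. Csikv\'ari, \emph{On a poset of trees}, Combinatorica \textbf{30} (2010), 125--137.

\bibitem{cl} P. Csikv\'ari and Z. Lin, \emph{Graph homomorphisms between trees}, Electron. J. Combin. \textbf{21}(4) (2014), \#P4.9; arXiv:1307.6721.

\bibitem{cl2} P. Csikv\'ari and Z. Lin, \emph{Homomorphisms of trees into a path}, SIAM J. Discrete Math. \textbf{29} (2015), 1406--1422.

\bibitem{g1} D. Galvin, P. Marmorino, E. McMillon, JD Nir and A. Redlich, \emph{Hoffman-London graphs: When paths minimize $H$-colorings among trees}, arXiv:2512.23828.

\bibitem{g2} D. Galvin, E. McMillon, JD Nir and A. Redlich, \emph{Long paths need not minimize $H$-colorings among trees}, arXiv:2510.18770.

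\bibitem{al} A. M. Leontovich, \emph{The number of mappings of graphs, an ordering of graphs, and Muirhead's theorem}, Problems Inform. Transmission \textbf{25} (1989), 154--165.

\bibitem{lp} D. A. Levin and Y. Peres, \emph{Counting walks and graph homomorphisms via Markov chains and importance sampling}, Amer. Math. Monthly \textbf{124} (2017), 637--641.

\bibitem{si} A. Sidorenko, \emph{A partially ordered set of functionals corresponding to graphs}, Discrete Math. \textbf{131} (1994), 263--277.

\end{thebibliography}

\end{document}
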